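\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\def\CC{{\mathbb C}}
\def\ZZ{{\mathbb Z}}
\def\QQ{{\mathbb Q}}
\def\RR{{\mathbb R}}
\def\PP{{\mathbb P}}
\def\GG{{\mathbb G}}
\def\OO{{\mathcal O}}
\def\II{{\mathcal I}}
\def\CH{\operatorname{CH}}
\def\Pic{\operatorname{Pic}}
\def\Aut{\operatorname{Aut}}
\def\Sq{\operatorname{Sq}}
\def\Ch{{\mathrm{Ch}}}
\def\sm{{\mathrm{sm}}}
\def\lt{{\mathrm{lt}}}

\title{Smooth pushforwards of complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

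\begin{document}

\begin{abstract}
Koll\'ar and Voisin proved that Chow groups are generated by flat pushforwards of products of divisor classes, and asked whether smooth morphisms suffice. We show that they do after inverting $2$, both for zero-cycles on all smooth projective complex varieties and for all cycles on homogeneous varieties. For zero-cycles one may even use locally trivial morphisms, and we prove that with these morphisms the prime $2$ cannot be avoided. The question remains open in general.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth projective complex variety of dimension $n$. Given a morphism $f:Y\to X$ from a smooth projective variety and divisor classes $D_1,\dots,D_k$ on $Y$, one obtains a class $f_*(D_1\cdots D_k)$ in the Chow ring $\CH(X)$. We write $\CH(X)_\sm$ for the subgroup generated by these classes when $f$ is required to be {\em smooth}, and $\CH(X)_\lt$ when it is required to be {\em locally trivial} in the \'etale topology. If $\CH(X)_\Ch$ is the subring generated by the Chern classes of vector bundles, then
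$$\CH(X)_\Ch\subseteq\CH(X)_\lt\subseteq\CH(X)_\sm\subseteq\CH(X).$$

Koll\'ar and Voisin \cite{KV} discovered that {\em flat} morphisms $f$ yield the whole Chow ring. This is the key to their solution of the Borel--Haefliger smoothing problem below the middle dimension. They asked whether the equality $\CH(X)_\sm=\CH(X)$ always holds \cite[Question 1.11]{KV} (see also \cite[\S 0.3]{Benoist}). To our knowledge, the only result available for an arbitrary $X$ is that $(c-1)!\CH^c(X)$ consists of Chern classes. For zero-cycles, this leaves every prime $p<n$ as a possible source of counterexamples.

We do not answer the question of Koll\'ar and Voisin in full. We answer it at all odd primes for zero-cycles and for homogeneous varieties, and we show that its locally trivial form has a negative answer. For zero-cycles, the statement is the following.

\begin{theorem}[Theorem \ref{zero}]
\label{mainA}
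Let $X$ be a smooth projective complex variety of dimension $n\geq 1$, and let $2^v$ be the largest power of $2$ dividing $(n-1)!$. Then
$$2^v\CH_0(X)\subseteq\CH_0(X)_\lt\subseteq \CH_0(X)_\sm.$$
\end{theorem}

Thus $\CH_0(X)/\CH_0(X)_\sm$ is a cyclic $2$-group, and $2\CH(X)\subseteq\CH(X)_\sm$ whenever $n\leq 4$ (see Corollary \ref{cyclic}). Chern classes would not be enough to obtain Theorem~\ref{mainA}, even on flag varieties (see Example \ref{F4}). Combining it with a construction of Koll\'ar and Voisin, we reach cycles of all dimensions on homogeneous varieties.

\begin{theorem}[Theorem \ref{homogeneous}]
\label{mainB}
If a connected linear algebraic group acts transitively on a complex variety $X$, then $\CH(X)/\CH(X)_\sm$ is killed by a power of $2$.
\end{theorem}

To prove Theorem \ref{mainA}, we describe a point of $X$ as the locus where an isotropic line in an orthogonal bundle falls into a Lagrangian subbundle. On a bundle of isotropic flags, the class of such a locus becomes a polynomial in divisor classes, with denominators that are powers of $2$. The orthogonal bundle comes from an equation $ab=\sum s_it_i$ which separates the point from the other points of a complete intersection. This device is familiar, for affine varieties, from the theory of Euler class groups \cite{AF}. The computation in the Chow ring of a quadric bundle is a weak form of results of Edidin and Graham \cite{EG}.

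Our last theorem shows that, for locally trivial morphisms, the exceptional role of the prime $2$ is not an artefact of this method.

\begin{theorem}[Theorems \ref{threefold} and \ref{quadric}]
\label{mainC}
The inclusion $\CH(X)_\lt\subset\CH(X)$ is strict in the following cases.
\begin{enumerate}[(i)]
\item $X\subset\PP^4$ is a very general hypersurface of degree $2^{12}$. The subgroup $\CH_0(X)_\lt$ then has index $2$ in $\CH_0(X)$.
\item $X$ is a smooth quadric of dimension $2m$, with $m=3$ or $m\geq 31$. The class of a linear subspace $\PP^m\subset X$ then does not belong to $\CH(X)_\lt$.
\end{enumerate}
\end{theorem}

In particular, Theorem \ref{mainA} is optimal for $\CH_0(X)_\lt$ when $n=3$. The obstruction in (i) combines a Steenrod square, in the spirit of Atiyah and Hirzebruch \cite{AH}, with Koll\'ar's theorem on degrees of curves in very general hypersurfaces \cite{Trento}. The obstruction in (ii) is purely topological: it comes from the vanishing of Stiefel--Whitney classes on spheres \cite{Milnor}. Neither argument applies to smooth morphisms whose fibers vary in moduli.

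\vspace{1em}

Section \ref{prelim} records the formal properties of the three subgroups. Section \ref{isotropic} contains our criterion for a cycle to lie in $\CH(X)_\lt$ up to a power of $2$, and Section~\ref{positive} deduces Theorems \ref{mainA} and \ref{mainB} from it. Theorem \ref{mainC} is proven in Section \ref{topo}. The cases that remain open are listed in Section \ref{questions}.

\medskip

\noindent{\bf Conventions}. Varieties are quasi-projective over $\CC$. The base $X$ is always smooth and connected, but the source of a morphism $Y\to X$ may be disconnected. The projective bundle $\PP(W)$ parameterizes lines in $W$. The $i$-th Chern class of a vector bundle $E$ is denoted by $c_i(E)$, both in Chow groups and in cohomology.

\section{Three subgroups of the Chow ring}
\label{prelim}

\subsection{Definitions}

If $Y$ is a smooth variety, let $D(Y)\subseteq\CH(Y)$ be the subring generated by $\CH^0(Y)$ and $\CH^1(Y)$. It contains the Chern classes of any vector bundle that is a successive extension of line bundles.

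A smooth projective morphism $f:Y\to X$ is {\em locally trivial} if there is a smooth projective variety $F$ such that $f$ is, \'etale locally on $X$, isomorphic to the projection $X\times F\to X$. Fiber products over $X$ of such morphisms are locally trivial, and so are their restrictions to connected components of $Y$. For any smooth variety $X$, not necessarily projective, we set
$$\CH(X)_\sm=\sum_{f\text{ smooth}}f_*D(Y)\qquad\text{and}\qquad\CH(X)_\lt=\sum_{f\text{ locally trivial}}f_*D(Y),$$
where the morphisms $f:Y\to X$ are projective.

\begin{lemma}
\label{chern}
For $c\geq 1$, one has $(c-1)!\CH^c(X)\subseteq\CH(X)_\Ch\subseteq\CH(X)_\lt$.
\end{lemma}

\begin{proof}
If $Z\subset X$ is a subvariety of codimension $c$, then $c_c(\OO_Z)=(-1)^{c-1}(c-1)!\,[Z]$ (see \cite[\S 15.3]{Fulton}). This gives the first inclusion.

Let $z$ be a polynomial in the Chern classes of vector bundles $E_1,\dots,E_r$, and let $\pi:Y\to X$ be the fiber product of their complete flag bundles. Then $\pi^*z\in D(Y)$. As $\pi$ is a tower of projective bundles, there is $u\in D(Y)$ with $\pi_*u=1$. Hence $z=\pi_*(u\cdot\pi^*z)$ belongs to $\CH(X)_\lt$.
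\end{proof}

The same argument shows that $\CH(X)_\sm$ is unchanged if one replaces $D(Y)$ with $\CH(Y)_\Ch$ in its definition. It is therefore the group denoted by $\CH(X)_{\mathrm{sm}_*\mathrm{Ch}}$ in \cite[Definition 1.4]{KV}.

\subsection{Functoriality}

\begin{lemma}
\label{functorial}
Let $g:X'\to X$ be a morphism of smooth varieties. Then $g^*\CH(X)_\sm\subseteq\CH(X')_\sm$. If $g$ is smooth and projective, then $g_*\CH(X')_\sm\subseteq\CH(X)_\sm$.
\end{lemma}

\begin{proof}
Let $f:Y\to X$ be smooth and projective, and let $f':Y'\to X'$ and $g':Y'\to Y$ be the projections of $Y'=Y\times_XX'$. Since $f$ is flat, one has $g^*f_*=f'_*g'^*$ by \cite[Theorem 6.2 and Proposition 6.6]{Fulton}. The first assertion follows because $f'$ is smooth and $g'^*D(Y)\subseteq D(Y')$. The second holds because smooth projective morphisms are stable under composition.
\end{proof}

\section{Isotropic sections}
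\label{isotropic}

In this section, we prove that certain zero loci of excess dimension have classes in $\CH(X)_\lt$, up to a power of $2$ (Proposition \ref{criterion}).

\subsection{Quadric bundles}
\label{parquadrics}

Let $Y$ be a smooth connected variety, let $M$ be a line bundle on $Y$, and fix $c\geq 1$. Let $W$ be a vector bundle of rank $2c+2$ with a nondegenerate quadratic form $q:W\to M$. We denote by $j:Q\hookrightarrow\PP(W)$ the associated quadric bundle, and we set $h=c_1(\OO_{\PP(W)}(1))$ and $\mu=c_1(M)$. The class of $Q$ in $\PP(W)$ is $2h+\mu$.

A subbundle $\Lambda\subset W$ is {\em Lagrangian} if it is isotropic of rank $c+1$. In this case $W/\Lambda\simeq\Lambda^\vee\otimes M$, and $\PP(\Lambda)$ has codimension $c$ in $Q$. The next lemma, a weak form of the formulas of \cite{EG}, compares the classes of two such subvarieties.

\begin{lemma}
\label{twolagrangians}
Let $\Lambda$ and $\Lambda_0$ be Lagrangian subbundles of $W$ whose Chern classes belong to $D(Y)$. Then there exist $\varepsilon\in\ZZ$ and classes $y_i\in\CH^i(Y)$ with $2^{i+1}y_i\in D(Y)$ such that
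\begin{equation}
\label{eqlagr}
[\PP(\Lambda_0)]=\varepsilon\,[\PP(\Lambda)]+\sum_{i=0}^c y_i\,h^{c-i}
\end{equation}
in $\CH^c(Q)$.
\end{lemma}

\begin{proof}
Let $\beta$ be the bilinear form associated with $q$. For $w\in W$ and $\lambda\in\Lambda$, one has $q(w+\lambda)=q(w)+\beta(w,\lambda)$, and the linear form $\beta(w,-)$ is nonzero on $\Lambda$ if $w\notin\Lambda$. The linear projection $Q-\PP(\Lambda)\to\PP(W/\Lambda)$ is therefore an affine bundle, and it pulls $\OO(1)$ back to $\OO(1)$. By homotopy invariance and the projective bundle formula, the $\CH(Y)$-module $\CH(Q-\PP(\Lambda))$ is generated by $1,h,\dots,h^c$. The localization exact sequence now gives an equality (\ref{eqlagr}) for some $\varepsilon\in\ZZ$ and some $y_i\in\CH^i(Y)$.

In $\PP(W)$, the subvariety $\PP(\Lambda)$ is the zero locus of a regular section of $(W/\Lambda)(1)$, so its class is $\sum_{i}c_i(W/\Lambda)h^{c+1-i}$. The same holds for $\Lambda_0$. Applying $j_*$ to (\ref{eqlagr}) yields
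$$\sum_{i=0}^{c+1}\big(c_i(W/\Lambda_0)-\varepsilon\, c_i(W/\Lambda)\big)h^{c+1-i}=(2h+\mu)\sum_{i=0}^cy_i\,h^{c-i}.$$
Since $c+1\leq 2c+1$, the classes $1,h,\dots,h^{c+1}$ are linearly independent over $\CH(Y)$. Setting $y_{-1}=0$ and comparing coefficients, we get
$$2y_i+\mu\, y_{i-1}=c_i(W/\Lambda_0)-\varepsilon\, c_i(W/\Lambda)$$
for $0\leq i\leq c$. The right-hand side belongs to $D(Y)$. It follows by induction on $i$ that $2^{i+1}y_i\in D(Y)$.
\end{proof}

\subsection{A criterion}

\begin{proposition}
\label{criterion}
On a smooth variety $X$, let $E$ be a vector bundle of rank $c+1\geq 2$ and let $M$ be a line bundle. Let $s\in H^0(X,E)$ and $t\in H^0(X,E^\vee\otimes M)$ be sections with no common zero such that $t(s)=0$. Assume that the zero scheme $Z$ of $s$ has pure codimension $c$. Then $2^{2c+1}[Z]\in\CH(X)_\lt$.
\end{proposition}

\begin{proof}
Endow $W=E\oplus(E^\vee\otimes M)$ with the $M$-valued quadratic form $q(e,\varphi)=\varphi(e)$. The subbundle $\Lambda_0=E^\vee\otimes M$ is Lagrangian. By hypothesis, the section $(s,t)$ spans an isotropic line subbundle $\ell\subset W$, which is trivial as a line bundle. The bundle $V=\ell^\perp/\ell$ has rank $2c$ and carries a nondegenerate $M$-valued quadratic form.

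Let $Y_1\to X$ be the bundle of isotropic flags $V_1\subset\dots\subset V_c\subset V$, where $V_i$ has rank~$i$. It is locally trivial, because all nondegenerate forms of rank $2c$ are \'etale locally isomorphic. Choosing $V_1,V_2,\dots$ in turn presents $Y_1\to X$ as a tower of $c$ smooth quadric bundles, of relative dimensions $2c-2,\dots,2,0$. On a quadric bundle of relative dimension $r$, the $r$-th power of the hyperplane class pushes forward to $2$. Hence some class in $D(Y_1)$ pushes forward to $2^c\in\CH^0(X)$.

Let $\pi:Y\to X$ be the fiber product of $Y_1$ with the complete flag bundle of $E$. It is locally trivial, and there is a class $u\in D(Y)$ with $\pi_*u=2^c$. We claim that
\begin{equation}
\label{claim}
2^{c+1}\pi^*[Z]\in D(Y).
\end{equation}
Granting this, the class $2^{2c+1}[Z]=\pi_*(u\cdot 2^{c+1}\pi^*[Z])$ belongs to $\CH(X)_\lt$, as desired.

To prove (\ref{claim}), we may work on one connected component of $Y$ at a time. We keep the same notation for vector bundles on $X$ and for their pullbacks. Let $\Lambda\subset\ell^\perp$ be the inverse image of $V_c$. It is a Lagrangian subbundle of $W$ containing $\ell$. Both $\Lambda$ and $\Lambda_0$ are successive extensions of line bundles on $Y$, so Lemma \ref{twolagrangians} applies to them. The line $\ell$ defines a section $\sigma:Y\to Q$ of the quadric bundle, and we pull (\ref{eqlagr}) back by $\sigma$.

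One has $\sigma^*h=0$ because $\ell$ is trivial. The scheme $\sigma^{-1}(\PP(\Lambda_0))$ is the zero scheme of the composition $\ell\to W\to E$, that is, $\pi^{-1}(Z)$. It has the expected codimension $c$ in the smooth variety $Y$, so $\sigma^*[\PP(\Lambda_0)]=\pi^*[Z]$ by \cite[Proposition 7.1]{Fulton}. Finally, $\sigma$ factors through $\PP(\Lambda)$. The self-intersection formula shows that $\sigma^*[\PP(\Lambda)]=c_c(\sigma^*N)$, where the normal bundle $N$ of $\PP(\Lambda)$ in $Q$ fits into an exact sequence
$$0\to N\to (W/\Lambda)(1)\to M(2)\to 0.$$
In particular, $\sigma^*[\PP(\Lambda)]\in D(Y)$. We have obtained the equality
$$\pi^*[Z]=\varepsilon\, c_c(\sigma^*N)+y_c,$$
and (\ref{claim}) follows since $2^{c+1}y_c\in D(Y)$.
\end{proof}

\begin{example}
\label{hypersurface}
Let $X\subset\PP^{n+1}$ be a smooth hypersurface containing a complete intersection $Z=\{s_0=\dots=s_c=0\}\subset\PP^{n+1}$, with $1\leq c\leq n$. The equation of $X$ may be written as $\sum_i s_it_i$. The forms $s_i$ and $t_i$ have no common zero, as it would be a singular point of $X$. Proposition \ref{criterion} thus shows that $2^{2c+1}[Z]\in\CH(X)_\lt$. This applies to all linear subspaces of $X$.
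\end{example}

\section{Inverting \texorpdfstring{$2$}{2}}
\label{positive}

\subsection{Zero-cycles}

We can now prove Theorem \ref{mainA}.

\begin{theorem}
\label{zero}
Let $X$ be a smooth projective variety of dimension $n\geq 1$, and let $2^v$ be the largest power of $2$ dividing $(n-1)!$. Then $2^v\CH_0(X)\subseteq\CH_0(X)_\lt$.
\end{theorem}

\begin{proof}
Fix a point $x\in X$ and an ample line bundle $\OO(1)$ on $X$. Choose $d$ such that $\II_x(d)$ is globally generated, and let $s_1,\dots,s_n$ be general sections of this sheaf. They generate the maximal ideal at $x$, and their common zero scheme $\Sigma$ is finite. Hence $\Sigma=\{x\}\sqcup R$, where the point $x$ is reduced and $R$ is a finite scheme.

By Serre vanishing, we may choose $e$ so large that the two maps
$$H^0(X,\OO(e))\to H^0(\Sigma,\OO(e))\quad\text{and}\quad H^0(X,\OO(2e-d))^{\oplus n}\xrightarrow{(s_1,\dots,s_n)}H^0(X,\II_\Sigma(2e))$$
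are surjective. The line bundle $\OO(e)$ is trivial on the finite scheme $\Sigma$. The first surjection therefore provides sections $a,b\in H^0(X,\OO(e))$ such that $a(x)=0$ and $a|_R$ is a generator, whereas $b(x)\neq0$ and $b|_R=0$. The product $ab$ vanishes on $\Sigma$. By the second surjection, there are $t_1,\dots,t_n\in H^0(X,\OO(2e-d))$ with
$$ab=s_1t_1+\dots+s_nt_n.$$

Set $E=\OO(d)^{\oplus n}\oplus\OO(e)$ and $M=\OO(2e)$, and consider the sections
$$s=(s_1,\dots,s_n,a)\in H^0(X,E)\quad\text{and}\quad t=(t_1,\dots,t_n,-b)\in H^0(X,E^\vee\otimes M).$$
One has $t(s)=0$. The zero scheme of $s$ is the reduced point $x$, where $t$ does not vanish because $b(x)\neq 0$. Proposition \ref{criterion}, applied with $c=n$, shows that $2^{2n+1}[x]\in\CH(X)_\lt$. Lemma \ref{chern} shows that $(n-1)!\,[x]\in\CH(X)_\lt$. The greatest common divisor of $2^{2n+1}$ and $(n-1)!$ is $2^v$, which proves the theorem.
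\end{proof}

\begin{corollary}
\label{cyclic}
Let $X$ be a smooth projective variety of dimension $n\geq 1$.
\begin{enumerate}[(i)]
\item The subgroup $\CH_0(X)_\lt$ contains all zero-cycles of degree $0$. The quotients of $\CH_0(X)$ by $\CH_0(X)_\lt$ and by $\CH_0(X)_\sm$ are cyclic of order dividing $2^v$.
\item If $n\leq 4$, then $2\CH(X)\subseteq\CH(X)_\lt$.
\end{enumerate}
\end{corollary}

\begin{proof}
The group of zero-cycles of degree $0$ is divisible, being generated by images of Jacobians of curves. Assertion (i) thus follows from Theorem \ref{zero}. For (ii), use Lemma \ref{chern} in codimension at most $3$ and Theorem \ref{zero} in codimension $4$.
\end{proof}

\begin{example}
\label{F4}
Let $X=G/B$ be the flag variety of a simply connected simple group~$G$. Its Grothendieck group is generated by line bundles, so $\CH(X)_\Ch=D(X)$. The index of $D(X)\cap\CH_0(X)$ in $\CH_0(X)=\ZZ$ is, by definition, the torsion index of $G$. It equals $6$ for $F_4$ and $2^6\cdot3^2\cdot 5$ for $E_8$ (see \cite{TotaroE8}). By Theorem \ref{zero}, the index of $\CH_0(X)_\lt$ divides $2$ in the first case and $2^6$ in the second. The inclusion $\CH(X)_\Ch\subset\CH(X)_\lt$ is therefore strict in both cases.
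\end{example}

\subsection{Homogeneous varieties}

Koll\'ar and Voisin \cite{KV} observed that cycles on a homogeneous variety are controlled by the class of a point on a compactification of the group. We reproduce their construction in order to prove Theorem \ref{mainB}.

\begin{theorem}
\label{homogeneous}
Let $G$ be a connected linear algebraic group of dimension $g\geq 1$ acting transitively on a variety $X$, and let $2^v$ be the largest power of $2$ dividing $(g-1)!$. Then $2^v\CH(X)\subseteq\CH(X)_\sm$.
\end{theorem}

\begin{proof}
We use resolutions of singularities that are projective, equivariant, and isomorphisms over the smooth locus \cite[Theorem 3.36 and Proposition 3.9.1]{Kollar}. Embed $G$ in a matrix algebra $A$, and resolve its closure in $\PP(A\oplus\CC)$. This gives a smooth projective variety $\overline G$ containing $G$ as a dense open subset, to which the action of $G$ by left translations extends.

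Let $Z\subset X$ be a subvariety. Let $\nu:\widetilde Z\to X$ be a resolution of $Z$ followed by the inclusion, and let $\overline Z$ be a projective compactification of $\widetilde Z$. As $\nu$ is proper, the morphism
$$G\times\widetilde Z\to G\times\overline Z\times X,\qquad(\gamma,z)\mapsto(\gamma,z,\gamma\cdot\nu(z))$$
is a closed immersion. The closure of its image in $\overline G\times\overline Z\times X$ is stable under the action of $G$ on the first and third factors. Let $Y$ be an equivariant resolution of this closure, with projections $\psi:Y\to\overline G$ and $\varphi:Y\to X$. By construction, $\psi^{-1}(G)=G\times\widetilde Z$.

The morphism $\varphi$ is projective and equivariant. It is smooth over a dense open subset of $X$ by generic smoothness, hence everywhere because $G$ acts transitively on~$X$. If $1\in G$ is the identity element, then
$$\varphi_*\psi^*[1]=\varphi_*[\{1\}\times\widetilde Z]=[Z].$$
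Theorem \ref{zero} shows that $2^v[1]\in\CH(\overline G)_\sm$. Applying both assertions of Lemma \ref{functorial}, we conclude that $2^v[Z]\in\CH(X)_\sm$.
\end{proof}

\begin{remark}
Theorem \ref{homogeneous} does not require $X$ to be projective. Let $H\subset \mathrm{GL}_r$ be any linear algebraic group, and let $U$ be the space of injective linear maps $\CC^r\to\CC^N$. The variety $U/H$ is homogeneous under $\mathrm{GL}_N$, and it computes the Chow ring of $BH$ in any given range of degrees when $N$ is large \cite{TotaroBG}. All these Chow groups are thus generated by smooth pushforwards of products of divisor classes, once $2$ is inverted.
\end{remark}

\section{Topological obstructions}
\label{topo}

We turn to Theorem \ref{mainC}. We first show that, on a simply connected variety, locally trivial morphisms only produce characteristic classes of torsors under connected groups (Proposition \ref{characteristic}). We then study these classes modulo $2$.

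\subsection{Characteristic classes}

If $P$ is a torsor on $X$ under a linear algebraic group $H$ and $\kappa\in H^*(BH,\ZZ)$, we write $\kappa(P)\in H^*(X,\ZZ)$ for the pullback of $\kappa$ by the classifying map of $P$.

\begin{proposition}
\label{characteristic}
Let $X$ be a simply connected smooth projective variety. Let $f:Y\to X$ be a locally trivial smooth projective morphism with $Y$ connected, and let $L_1,\dots,L_k$ be line bundles on $Y$. There exist a connected reductive group $H$, an algebraic $H$-torsor $P$ on $X$ and a class $\kappa\in H^*(BH,\ZZ)$ such that
$$f_*\big(c_1(L_1)\cdots c_1(L_k)\big)=\kappa(P)$$
in $H^*(X,\ZZ)$.
\end{proposition}

\begin{proof}
Let $F$ be the fiber of $f$. It is connected because $X$ is simply connected. Let $G$ be the identity component of $\Aut(F)$, and let $L_0$ be a very ample line bundle on $Y$.

The isomorphisms $p:F\to Y_x$, for $x\in X$, are parameterized by an $\Aut(F)$-torsor over $X$. Since $X$ is simply connected, any connected component $P_0$ of this torsor is a $G$-torsor over $X$. The formula $p\mapsto(p^*L_0,\dots,p^*L_k)$ defines a $G$-equivariant morphism $\phi:P_0\to B$, where $B$ is a connected component of $\Pic(F)^{k+1}$.

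The variety $B$ is a torsor under the abelian variety $\Pic^0(F)^{k+1}$. The connected group $G$ acts on it by translations, through a homomorphism whose image is an abelian subvariety $A$. The induced morphism $X\to B/A$ is constant, as $H^1(X,\ZZ)=0$. The image of $\phi$ is therefore a single $G$-orbit. Let $(L'_0,\dots,L'_k)$ be a point of this orbit and let $G_1\subset G$ be its stabilizer. The fiber $P_1$ of $\phi$ over this point is a $G_1$-torsor on $X$. The group $G_1$ is linear, because it preserves the very ample linear system $|L_0'|$.

Let $H_1$ be the group of automorphisms of $F$ belonging to $G_1$, together with lifts to each of the line bundles $L_i'$. It is an extension of $G_1$ by $\GG_m^{k+1}$, hence it is linear. The elements $p\in P_1$ endowed with isomorphisms $L_i'\simeq p^*L_i$ for $0\leq i\leq k$ form an $H_1$-torsor on $X$. Using again that $X$ is simply connected, we reduce it to a torsor $P_2$ under the identity component $H_2$ of $H_1$. By construction, $Y=P_2\times^{H_2}F$, and $L_i$ is the line bundle associated with the $H_2$-linearized line bundle $L_i'$.

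Let $\kappa\in H^*(BH_2,\ZZ)$ be the integral of $c_1(L'_1)\cdots c_1(L'_k)\in H^*_{H_2}(F,\ZZ)$ along the fibers of $EH_2\times^{H_2}F\to BH_2$. Integration along the fibers commutes with base change, so $\kappa(P_2)=f_*(c_1(L_1)\cdots c_1(L_k))$. Finally, let $H$ be the quotient of $H_2$ by its unipotent radical, and let $P$ be the $H$-torsor induced by $P_2$. The map $BH_2\to BH$ is a homotopy equivalence, and the proposition follows.
\end{proof}

\subsection{A threefold}
\label{parthreefold}

We will need two facts on the cohomology of classifying spaces in low degree. Reduction modulo $2$ is denoted by a bar.

\begin{lemma}
\label{lowdegree}
Let $H$ be a connected reductive group whose derived group $H'$ is simply connected.
\begin{enumerate}[(i)]
\item For all $\xi\in H^4(BH,\ZZ)$, the class $60\,\xi$ is a polynomial with integral coefficients in Chern classes of representations of $H$.
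\item The group $H^6(BH,\ZZ/2)$ is generated by the classes $\Sq^2(\overline\xi)$ and $\eta\smile\overline\xi$, where $\xi\in H^4(BH,\ZZ)$ and $\eta\in H^2(BH,\ZZ/2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $T$ be the torus $H/H'$. The space $BH'$ is $3$-connected, and $\pi_4(BH')$ is free with one generator for each simple factor of $H'$. Since $BT$ has no odd degree cohomology, the Serre spectral sequence of $BH'\to BH\to BT$ gives an exact sequence
\begin{equation}
\label{H4}
0\to H^4(BT,\ZZ)\to H^4(BH,\ZZ)\to H^4(BH',\ZZ)\to 0.
\end{equation}

For a simply connected simple group $K$, the second Chern classes of representations generate a subgroup of $H^4(BK,\ZZ)=\ZZ$ whose index is $1$, $2$, $6$, $12$ or $60$ according to the type of $K$. This is the computation of the Dynkin index; see \cite[Proposition~2.6]{LS}. An irreducible representation of $H'$ extends to $H$: it suffices to extend its central character from $Z\cap H'$ to the central torus $Z$ of $H$. As $H^4(BT,\ZZ)$ is generated by products of first Chern classes of characters, assertion (i) follows from~(\ref{H4}).

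We now check that $H^6(BH',\ZZ/2)=\Sq^2H^4(BH',\ZZ/2)$. By the K\"unneth formula, we may assume that $H'$ is simple. For $\mathrm{SL}_r$, this group is generated by $\overline c_3=\Sq^2\overline c_2$. For $\mathrm{Sp}_{2r}$, it vanishes. The remaining groups are $\mathrm{Spin}_r$ with $r\geq 7$ and the exceptional groups, and they satisfy $\pi_4(H')=\pi_5(H')=0$ (see \cite{Mimura}). In these cases $BH'\to K(\ZZ,4)$ is $7$-connected, and $H^6(K(\ZZ,4),\ZZ/2)$ is generated by the image under $\Sq^2$ of the fundamental class.

Consider the same spectral sequence with $\ZZ/2$ coefficients. Its nonzero terms of total degree $6$ are $H^6(BH')$, $H^2(BT)\otimes H^4(BH')$ and $H^6(BT)=H^2(BT)\smile H^4(BT)$. By (\ref{H4}), every class in $H^4(BH',\ZZ/2)=H^4(BH',\ZZ)/2$ is the restriction of some~$\overline\xi$. The classes $\Sq^2(\overline\xi)$ thus account for the first term, and the classes $\eta\smile\overline\xi$ for the other two. This proves (ii).
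\end{proof}

\begin{theorem}
\label{threefold}
If $X\subset\PP^4$ is a very general hypersurface of degree $2^{12}$, then $\CH_0(X)_\lt$ is the group of zero-cycles of even degree.
\end{theorem}

\begin{proof}
By Corollary \ref{cyclic}, all zero-cycles of even degree belong to $\CH_0(X)_\lt$. We prove the converse.

We use the following result of Koll\'ar \cite[Lemma p.~134]{Trento}. Let $L$ be a very ample line bundle on a smooth projective threefold, whose degree on every curve is divisible by~$k$. Then $k$ divides $6\deg(C)$ for every curve $C$ on a very general hypersurface of degree $L^3$ in $\PP^4$. Applied to $\OO_{\PP^3}(16)$, this shows that all curves on $X$ have degree divisible by $8$. By the Lefschetz hyperplane theorem, $X$ is simply connected and the degree induces an isomorphism $H^4(X,\ZZ)\simeq\ZZ$. Algebraic classes in $H^4(X,\ZZ)$ are thus divisible by $8$.

In view of Proposition \ref{characteristic}, it suffices to show that $\overline{\kappa(P)}=0$ for every algebraic torsor $P$ on $X$ under a connected reductive group $H$ and every $\kappa\in H^6(BH,\ZZ)$. There is a central extension of $H$ by a torus whose derived group is simply connected. The obstruction to lifting $P$ to this extension lies in a sum of copies of $H^2_{\text{\'et}}(X,\GG_m)$. This group vanishes because $H^2(X,\OO_X)=0$ and $H^3(X,\ZZ)$ is torsion-free. We may therefore assume that the derived group of $H$ is simply connected.

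Let $\xi\in H^4(BH,\ZZ)$. The class $60\,\xi(P)$ is algebraic by Lemma \ref{lowdegree} (i), hence divisible by $8$. It follows that $\xi(P)$ is divisible by $2$. The pullbacks to $X$ of the classes $\Sq^2(\overline\xi)$ and $\eta\smile\overline\xi$ thus vanish, and Lemma \ref{lowdegree} (ii) implies that $\overline{\kappa(P)}=0$.
\end{proof}

\subsection{Quadrics}

Our second example does not rely on any genericity assumption.

\begin{lemma}
\label{spherical}
Assume that $m=3$ or $m\geq 31$. Let $H$ be a connected reductive group. Then $\langle\gamma^*\kappa,[S^{2m}]\rangle$ is even for every continuous map $\gamma:S^{2m}\to BH$ and every $\kappa\in H^{2m}(BH,\ZZ)$.
\end{lemma}

\begin{proof}
The integer $\langle\gamma^*\kappa,[S^{2m}]\rangle$ is additive in $\gamma\in\pi_{2m}(BH)$. This homotopy group is the direct sum of the groups $\pi_{2m}(BK)$, where $K$ runs over the simple factors of the universal cover of the derived group of $H$. We may therefore assume that $H$ is simple and simply connected.

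The group $\pi_{2m}(BH)$ is finite unless $m$ is the degree of a basic invariant of the Weyl group. For the exceptional groups, these degrees are at most $30$ and differ from $3$. In that case $\gamma$ is a torsion element, and $\langle\gamma^*\kappa,[S^{2m}]\rangle=0$.

For the classical groups, the ring $H^*(BH,\ZZ/2)$ is generated by Stiefel--Whitney classes of real representations of a maximal compact subgroup. This is clear for $\mathrm{SL}_r$ and $\mathrm{Sp}_{2r}$, and it is a theorem of Quillen \cite[Theorem 6.5]{Quillen} for $\mathrm{Spin}_r$. By Milnor \cite[Theorem 1]{Milnor}, real vector bundles on a sphere of dimension other than $1$, $2$, $4$ or $8$ have trivial Stiefel--Whitney classes. Hence $\gamma^*\overline\kappa=0$.
\end{proof}

\begin{theorem}
\label{quadric}
Let $X$ be a smooth quadric of dimension $2m$, with $m=3$ or $m\geq 31$, and let $\Pi\subset X$ be a linear subspace of dimension $m$. Then $[\Pi]\notin\CH(X)_\lt$.
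\end{theorem}

\begin{proof}
All such pairs $(X,\Pi)$ are isomorphic, so we may take
$$X=\{x_0^2=x_1^2+\dots+x_{2m+1}^2\},\qquad \Pi=\{x_0=x_1,\ x_{2j}=\sqrt{-1}\,x_{2j+1}\text{ for }1\leq j\leq m\}.$$
The real points of $X$ form a sphere $S^{2m}$, which meets $\Pi$ only at $[1:1:0:\dots:0]$. Near this point, the functions $x_2/x_0,\dots,x_{2m+1}/x_0$ are local coordinates on $X$. In these coordinates, the sphere is $\RR^{2m}\subset\CC^{2m}$ and $\Pi$ is a linear subspace complementary to it. The intersection is thus transverse, and $\langle[\Pi],[S^{2m}]\rangle=\pm1$.

On the other hand, $X$ is simply connected. Proposition \ref{characteristic} and Lemma \ref{spherical} show that every class in $\CH^m(X)_\lt$ has even intersection number with $S^{2m}$.
\end{proof}

\begin{remark}
By Example \ref{hypersurface}, the class $2^{2m+1}[\Pi]$ does belong to $\CH(X)_\lt$. As in Theorem \ref{threefold}, the obstruction is thus $2$-primary.
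\end{remark}

\section{Further questions}
\label{questions}

\subsection{The prime \texorpdfstring{$2$}{2}}
By Corollary \ref{cyclic}, the equality $\CH_0(X)_\sm=\CH_0(X)$ holds if and only if there is a smooth projective morphism $Y\to X$ such that some intersection number of divisors on $Y$ is odd. Does the threefold of Theorem \ref{threefold} admit such a morphism? It could not be locally trivial. A negative answer would give a counterexample to the question of Koll\'ar and Voisin.

\subsection{Planes in a quadric sixfold}
Is the class of a plane in a smooth six-dimensional quadric a smooth pushforward of products of divisor classes? A topological obstruction would have to replace Lemma \ref{spherical} by a statement about fiber bundles over $S^6$ whose structure group is no longer a Lie group.

\subsection{Cycles of positive dimension}
Is $\CH(X)/\CH(X)_\sm$ killed by a power of $2$ for every smooth projective variety $X$? The first case not covered by Lemma \ref{chern} and Theorem \ref{zero} is that of curves on fivefolds, at the prime $3$. Our proof does not extend directly: it uses that a point is a connected component of a complete intersection of ample divisors, and such complete intersections are connected as soon as they have positive dimension.

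\end{document}
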